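\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Any $L$ lines in an oriented matroid have $O(L^{7/4})$ joints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $L$ lines in a simple oriented matroid determine $O(L^{7/4})$ joints, and that the same bound holds for pseudolines in an arrangement of pseudoplanes. Guth and Suk proved that arbitrary matroids admit no bound of the form $O(L^{2-\epsilon})$, so the power saving is due to the orientation. The proof uses neither polynomials nor reguli. It rests on the linking sign of three skew lines, which is well defined in every oriented matroid, and which takes opposite values on the two sides of a $3\times 3$ grid of lines.
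\end{abstract}

\maketitle

\section{Introduction}

A \emph{joint} of a set of lines in $\R^3$ is a point at which three non-coplanar lines of the set meet. The axis-parallel lines of a cubical grid show that $L$ lines can have $\Omega(L^{3/2})$ joints. The problem of bounding the number of joints was introduced by Chazelle et al.~\cite{CEG92}, who obtained the bound $O(L^{7/4})$. The exponent was lowered by Sharir~\cite{Sha94} and by Feldman and Sharir~\cite{FS05}, until Guth and Katz~\cite{GK10} proved the optimal bound $O(L^{3/2})$ by the polynomial method.

The statement of the problem involves only points, lines and planes, so it makes sense in any simple matroid. Guth and Suk~\cite{GS15} studied it in this generality. They proved that $L$ lines in a matroid have $o(L^2)$ joints, and they constructed, for every $\epsilon>0$, matroids in which $L$ lines have $\Omega(L^{2-\epsilon})$ joints. Thus the incidence axioms alone give no power saving over the trivial bound.

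\emph{Oriented matroids} lie between matroids and real point configurations. They retain the signs of the determinants of a configuration, and by the theorem of Folkman and Lawrence~\cite{FL78} they correspond to arrangements of pseudohyperplanes. In the plane, this information suffices for the Szemer\'edi--Trotter theorem, which holds for pseudolines~\cite{Sze97}. In space, the earlier bounds on joints use reguli, the geometry of Pl\"ucker space, or polynomials of high degree. None of these tools is available in an oriented matroid, where even two coplanar lines need not meet in any extension. The work of Guth and Suk therefore leaves open whether there is an $\epsilon>0$ such that $L$ lines in an oriented matroid have $O(L^{2-\epsilon})$ joints. To our knowledge, their bound $o(L^2)$ has remained the best one in this setting.

\subsection*{Contributions.}
We answer this question positively, with $\epsilon=1/4$. In a simple oriented matroid of any rank, $L$ lines have at most $80\lceil L^{1/4}\rceil^7$ joints (Theorem~\ref{th:joints}). The same bound holds for pseudolines in an arrangement of pseudoplanes (Theorem~\ref{th:pseudo}). The first bound comes from a description of all the intersections among the lines (Section~\ref{sec:joints}). After a few planar families have been set aside, the lines can be given two colors, like the two rulings of a hyperboloid, so that lines of the same color meet in only $O(L^{7/4})$ points. We do not determine the optimal exponent, which lies between $3/2$ and $7/4$.

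The geometric input is a sign attached to every triple of pairwise skew lines (Section~\ref{sec:linking}). If three such lines meet three other lines, then the two triples have opposite signs. We color every line by the majority sign of the triples of its neighbors in an intersection graph. The main difficulty is to find, in a dense graph of lines of one color, a $3\times3$ grid whose two sides both agree with this majority (Section~\ref{sec:coloring}).

\subsection*{Related work.}
The theorem of Guth and Katz has been extended to all dimensions~\cite{KSS10,Qui10} and all fields (see~\cite{CI14}), and the asymptotically optimal constant was found by Yu and Zhao~\cite{YZ23}. Bounds on triple points of real lines, when no plane contains many lines, were proved in~\cite{EKS11,GK15}. All these results concern representable matroids.

The linking number of three skew lines in real space is due to Viro, and it is classical that it distinguishes the two rulings of a hyperboloid; see the survey~\cite{VV06}. It has also been used for diagrams of pseudolines~\cite{BG07}, and Richter-Gebert~\cite{RG93} applied oriented matroids to the lifting of such diagrams. Our count of $4$-cycles which avoid a sparse family of forbidden configurations is in the spirit of Janzer's work~\cite{Jan23}. The preliminary removal of planes containing many lines is standard in incidence geometry.

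\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lines in a matroid}

Throughout the paper, $M$ is a simple matroid of rank $r$ on a finite set $E$. The elements of $E$ are called \emph{points}, and the flats of rank $2$ and $3$ are called \emph{lines} and \emph{planes}. A line which has two points in a flat is contained in this flat.

We say that two lines \emph{meet} if they are distinct and have a common point. This point is then unique, and the two lines span a plane. Two lines are \emph{skew} if their union has rank $4$, and \emph{coplanar} otherwise. In particular, skew lines are disjoint, and every line is coplanar with itself. A \emph{transversal} of a set of lines is a line which meets all of them. A \emph{joint} of a set $\Lcal$ of lines is a point lying on three lines of $\Lcal$ which are not contained in a common plane.

\begin{lemma}\label{lemma:incidence}
\leavevmode
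\begin{enumerate}[(i)]
\item\label{item:coplanar} Let $b,b'$ be distinct coplanar lines, and let $a$ meet both. Then the three lines have a common point, or lie in a common plane.
\item\label{item:skew} Two distinct transversals of three pairwise skew lines are skew.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ meets $b$ and $b'$ in different points, it lies in the plane that they span. This proves~\eqref{item:coplanar}. For~\eqref{item:skew}, let $b,b'$ be distinct transversals of the pairwise skew lines $a_1,a_2,a_3$. The $a_i$ are disjoint, and $b,b'$ have at most one common point. Hence at least two of the $a_i$ meet $b$ and $b'$ in different points. These two lines lie in the span of $b\cup b'$, which therefore has rank $4$.
\end{proof}

\subsection{Orientations}

We use the description of oriented matroids by chirotopes~\cite[Section~3.5]{BLS99}. A \emph{chirotope} of $M$ is an alternating map $\chi:E^r\to\{-1,0,+1\}$ which is non-zero exactly on the ordered bases of $M$, and which has the following exchange property. For any two ordered bases $(x_1,\dots,x_r)$ and $(y_1,\dots,y_r)$, there is an index $i$ such that
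\begin{equation}
\chi(x_1,\dots,x_r)\,\chi(y_1,\dots,y_r)
=\chi(y_i,x_2,\dots,x_r)\,\chi(y_1,\dots,y_{i-1},x_1,y_{i+1},\dots,y_r) \ . \label{eq:exchange}
\end{equation}
For a configuration of vectors in $\R^r$, the sign of the determinant is a chirotope, by the Grassmann--Pl\"ucker relations. From now on, $M$ is equipped with a chirotope $\chi$. We do not assume that it comes from a vector configuration.

We only need signs of quadruples of points. For every flat $S$ of rank $4$, we fix a tuple $Z_S$ of $r-4$ points such that $S\cup Z_S$ spans $M$. If $x_1,x_2,x_3,x_4$ span $S$, we set
\[
[x_1\,x_2\,x_3\,x_4]:=\chi(x_1,x_2,x_3,x_4,Z_S)\in\{\pm1\} \ .
\]
This \emph{bracket} is alternating in its four arguments.

\subsubsection*{General notations.}
All graphs are simple, and $N(a)$ denotes the set of neighbors of a vertex $a$. A \emph{grid} in a graph is a pair $(A,B)$ of disjoint sets of three vertices such that every vertex of $A$ is adjacent to every vertex of $B$. When the vertices are colored, an edge is \emph{monochromatic} if its two ends have the same color.

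\section{The linking sign of three skew lines}\label{sec:linking}

A \emph{frame} of a line is an ordered pair of distinct points on it. If $a$ and $b$ are skew lines with frames $(p,q)$ and $(u,v)$, we write $[a\,b]:=[p\,q\,u\,v]$. Exchanging the two frames is an even permutation, so $[a\,b]=[b\,a]$. The \emph{linking sign} of three pairwise skew lines is
\[
\lk(a,b,c):=[a\,b]\,[a\,c]\,[b\,c] \ ,
\]
where one frame has been chosen on each line. It is symmetric in $a,b,c$.

\begin{lemma}\label{lemma:frames}
The linking sign does not depend on the choice of the frames.
\end{lemma}

\begin{proof}
By symmetry, it suffices to change the frame $(p,q)$ of $a$. Swapping $p$ and $q$ changes the sign of both $[a\,b]$ and $[a\,c]$, and so preserves their product. It remains to consider the replacement of $p$ by a third point $p'$ of $a$, since these two operations connect all the frames of $a$.

Let $(u,v)$ and $(w,z)$ be the frames of $b$ and $c$, and let $S$ and $T$ be the flats spanned by $a\cup b$ and $a\cup c$. We apply~\eqref{eq:exchange} to the ordered bases $(p,q,u,v,Z_S)$ and $(p',q,w,z,Z_T)$. For $i=2$, the first factor of the right-hand side vanishes, because it contains $q$ twice. For $i\geq3$, the second factor vanishes, because it contains the three collinear points $p',q,p$. Hence~\eqref{eq:exchange} holds with $i=1$, that is,
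\[
[p\,q\,u\,v]\,[p'\,q\,w\,z]=[p'\,q\,u\,v]\,[p\,q\,w\,z] \ .
\]
The four brackets belong to $\{\pm1\}$, so $[p\,q\,u\,v]\,[p\,q\,w\,z]=[p'\,q\,u\,v]\,[p'\,q\,w\,z]$. Thus $[a\,b]\,[a\,c]$ is unchanged.
\end{proof}

A triple of pairwise skew lines is called \emph{positive} or \emph{negative} according to its linking sign. A triple which contains two coplanar lines is neither positive nor negative.

\begin{proposition}\label{prop:grid}
Let $a_1,a_2,a_3$ be pairwise skew lines, and let $b_1,b_2,b_3$ be three distinct transversals of them. Then $b_1,b_2,b_3$ are pairwise skew, and
\[
\lk(b_1,b_2,b_3)=-\lk(a_1,a_2,a_3) \ .
\]
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lemma:incidence}\eqref{item:skew}. It follows that the nine points $p_{ij}:=a_i\cap b_j$ are distinct. Fix $j<l$. By Lemma~\ref{lemma:frames}, we may use the frame $(p_{ij},p_{il})$ on each line $a_i$, which gives
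\[
\lk(a_1,a_2,a_3)=\prod_{i<k}[p_{ij}\,p_{il}\,p_{kj}\,p_{kl}] \ .
\]
We multiply these identities over the three pairs $j<l$. Since a sign is equal to its cube, we get
\[
\lk(a_1,a_2,a_3)=\prod_{i<k}\,\prod_{j<l}\,[p_{ij}\,p_{il}\,p_{kj}\,p_{kl}] \ .
\]
The same argument, with the frames $(p_{ij},p_{kj})$ on the lines $b_j$, gives
\[
\lk(b_1,b_2,b_3)=\prod_{i<k}\,\prod_{j<l}\,[p_{ij}\,p_{kj}\,p_{il}\,p_{kl}] \ .
\]
Each product has nine factors, and corresponding factors differ by a transposition. The ratio of the two products is therefore $(-1)^9=-1$.
\end{proof}

\begin{example}\label{ex:hyperboloid}
Consider the vectors $p_{ij}=(1,i)\otimes(1,j)\in\R^4$, for $1\leq i,j\leq n$. The lines $a_i=\{p_{i1},\dots,p_{in}\}$ and $b_j=\{p_{1j},\dots,p_{nj}\}$ belong to the two rulings of a quadric. We have $\det(p_{ij},p_{il},p_{kj},p_{kl})=(k-i)^2(l-j)^2$. So all the triples of distinct lines $a_i$ are positive, and all the triples of distinct lines $b_j$ are negative. These $2n$ lines have $n^2$ intersection points, although no plane contains three of them.
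\end{example}

We call a set of lines \emph{mixed} if it contains both a positive triple and a negative triple.

\begin{corollary}\label{cor:mixed}
A mixed set of lines has at most two transversals.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:grid}, three distinct transversals would form a triple which is both negative and positive.
\end{proof}

\section{Coloring graphs of intersecting lines}\label{sec:coloring}

In this section, we fix an integer $t\geq2$. We consider a graph $G$ whose vertices are lines of $M$, and which satisfies the following requirements.

\begin{assumption}\label{ass:graph}
The graph $G$ has at most $t^4$ vertices, and:
\begin{enumerate}[(i)]
\item\label{item:meet} adjacent lines meet;
\item\label{item:edge} for every edge $ab$, at most $t$ neighbors of $a$ are coplanar with $b$;
\item\label{item:pair} two distinct coplanar lines have at most $t$ common neighbors.
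\end{enumerate}
\end{assumption}

These conditions are inherited by subgraphs. Our goal is to color the vertices with two colors so that only $O(t^7)$ edges are monochromatic.

\subsection{The majority coloring}

We delete vertices of degree less than $24t^3$, one at a time, as long as possible. This removes at most $24t^7$ edges. The remaining graph $G_0$, which may be empty, has all its degrees at least $24t^3$. In this subsection, vertices and neighborhoods are those of $G_0$.

We set $\col(a):=+1$ if more than half of the triples in $N(a)^3$ are positive, and $\col(a):=-1$ otherwise. We now identify triples of neighbors of $a$ whose linking sign must be $\col(a)$.

Let $T$ be a set of $j$ vertices, where $1\leq j\leq3$. We define a set $\Bad(T)$ of common neighbors of $T$ as follows. If $T$ contains two distinct coplanar lines, then $\Bad(T)$ consists of all the common neighbors of $T$. Otherwise, it consists of the common neighbors $a$ of $T$ such that
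\[
\Pr\bigl[\,T\cup\{x_1,\dots,x_{4-j}\}\text{ is mixed}\,\bigr]\geq 1/8 \ ,
\]
where $x_1,\dots,x_{4-j}$ are drawn independently and uniformly from $N(a)$.

\begin{lemma}\label{lemma:bad}
For every set $T$ of one, two or three vertices, we have
\begin{equation}
|\Bad(T)|\leq t^{4-|T|} \ . \label{eq:bad}
\end{equation}
\end{lemma}

\begin{proof}
If $T$ contains two distinct coplanar lines, then $|\Bad(T)|\leq t$ by Condition~\eqref{item:pair} of Assumption~\ref{ass:graph}. Otherwise, let $k:=4-|T|\geq1$. We count the tuples $(a,x_1,\dots,x_k)$ such that $a\in\Bad(T)$, the $x_i$ belong to $N(a)$, and $T\cup\{x_1,\dots,x_k\}$ is mixed. Every $a\in\Bad(T)$ occurs in at least $(24t^3)^k/8$ of them. There are at most $t^{4k}$ choices of $(x_1,\dots,x_k)$, and each occurs at most twice by Corollary~\ref{cor:mixed}. Hence $|\Bad(T)|\leq16\,(t/24)^k\leq t^k$.
\end{proof}

Let $B$ be a set of three neighbors of a vertex $a$. We say that $a$ is \emph{reliable for} $B$ if the elements of $B$ can be numbered $b_1,b_2,b_3$ in such a way that
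\begin{equation}
a\notin\Bad(\{b_1\})\cup\Bad(\{b_1,b_2\})\cup\Bad(\{b_1,b_2,b_3\}) \ . \label{eq:reliable}
\end{equation}

\begin{lemma}\label{lemma:reliable}
If $a$ is reliable for $B$, then the lines of $B$ are pairwise skew, and $\lk(B)=\col(a)$.
\end{lemma}

\begin{proof}
The lines of $B$ are pairwise skew because $a\notin\Bad(B)$. We number them as in~\eqref{eq:reliable}, and draw $x_1,x_2,x_3$ independently and uniformly from $N(a)$. Among $b_1,b_2,b_3,x_1,x_2,x_3$, there are twelve pairs which involve some $x_i$. By Condition~\eqref{item:edge} of Assumption~\ref{ass:graph}, each of them is coplanar with probability at most $t/(24t^3)\leq1/96$. Moreover, by~\eqref{eq:reliable}, each of the three sets
\[
\{b_1,b_2,b_3,x_1\} \ ,\qquad\{b_1,b_2,x_1,x_2\} \ ,\qquad\{b_1,x_1,x_2,x_3\}
\]
is mixed with probability less than $1/8$. So, with probability greater than $1-12/96-3/8=1/2$, the six lines are pairwise skew and none of these sets is mixed. In this event,
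\[
\lk(b_1,b_2,b_3)=\lk(b_1,b_2,x_1)=\lk(b_1,x_1,x_2)=\lk(x_1,x_2,x_3) \ .
\]
Thus more than half of the triples in $N(a)^3$ have the sign $\lk(B)$, which implies $\col(a)=\lk(B)$.
\end{proof}

\subsection{Reliable grids in dense graphs}

The two results of this subsection concern arbitrary graphs with prescribed vertex sets $\Bad(T)$. Reliability is still defined by~\eqref{eq:reliable}. A grid $(A,B)$ is \emph{reliable} if some vertex of $A$ is reliable for $B$, and some vertex of $B$ is reliable for $A$.

We shall construct such a grid by applying the same counting argument twice. A \emph{clean cycle} is a quadruple $(u_1,v_1,u_2,v_2)$ of distinct vertices such that each $u_i$ is adjacent to each $v_j$, and
\[
u_2\notin\Bad(\{v_1,v_2\}) \ ,\qquad v_2\notin\Bad(\{u_1,u_2\}) \ .
\]

\begin{lemma}\label{lemma:cycles}
Consider a graph with at most $n$ vertices and with $e$ edges, and set $d:=2e/n$. Suppose that $|\Bad(T)|\leq\beta$ for every set $T$ of two vertices, where $\beta\geq1$, and that $d^2\geq12\beta n$. Then some ordered edge $(u_1,v_1)$ extends to at least $d^3/(8n)$ clean cycles $(u_1,v_1,u_2,v_2)$.
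\end{lemma}

\begin{proof}
By adding isolated vertices, we may assume that there are exactly $n$ vertices. Let $c(u,u')$ be the number of common neighbors of $u$ and $u'$, and let $P$ be the sum of $c(u,u')$ over the ordered pairs of distinct vertices. By convexity, and since $d\geq2$,
\[
P=\sum_v\deg(v)(\deg(v)-1)\geq nd(d-1)\geq nd^2/2 \ .
\]
By the Cauchy--Schwarz inequality, the number of ordered $4$-cycles $(u_1,v_1,u_2,v_2)$ is
\[
\sum_{u_1\neq u_2}c(u_1,u_2)\bigl(c(u_1,u_2)-1\bigr)\geq P^2/n^2-P \ .
\]
Given $(u_1,u_2)$, there are at most $\beta$ choices of $v_2$ in $\Bad(\{u_1,u_2\})$, and at most $c(u_1,u_2)$ choices of $v_1$. Hence at most $\beta P$ of these cycles have $v_2\in\Bad(\{u_1,u_2\})$. Symmetrically, at most $\beta P$ of them have $u_2\in\Bad(\{v_1,v_2\})$. As $1+2\beta\leq3\beta\leq d^2/(4n)$, the number of clean cycles is at least
\[
P\Bigl(\frac{P}{n^2}-3\beta\Bigr)\geq\frac{nd^2}{2}\Bigl(\frac{d^2}{2n}-\frac{d^2}{4n}\Bigr)=\frac{d^4}{8} \ .
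\]
The result follows by averaging over the $dn$ ordered edges.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $H$ be a graph with at most $t^4$ vertices, equipped with sets $\Bad(T)$ satisfying~\eqref{eq:bad}. If $H$ has at least $55t^7$ edges, then it contains a reliable grid.
\end{proposition}

\begin{proof}
We first delete every edge $ab$ such that $a\in\Bad(\{b\})$ or $b\in\Bad(\{a\})$. There are at most $t^4\cdot t^3$ such edges. Among the others, we keep exactly $54t^7$.

Next, we bound the degrees by $D:=54t^3$. We replace every vertex of degree $\delta$ by $\lceil\delta/D\rceil$ copies, and we distribute its edges among the copies, giving at most $D$ to each. The resulting graph $H'$ has $54t^7$ edges and at most $t^4+108t^7/D=3t^4$ vertices. The projection $\pi$ from $H'$ to $H$ is injective on edges, and hence on every neighborhood. For a set $T$ of one, two or three vertices of $H'$, we let $\Bad(T)$ consist of the common neighbors $a$ of $T$ such that $\pi(a)\in\Bad(\pi(T))$. If $T$ has a common neighbor, then $\pi$ is injective both on $T$ and on the set of its common neighbors. So~\eqref{eq:bad} holds in $H'$. For the same reason, a reliable grid of $H'$ projects to a reliable grid of $H$. We may therefore work in $H'$, where $\Bad(\{b\})$ is empty for every vertex $b$.

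We apply Lemma~\ref{lemma:cycles} to $H'$, with $n=3t^4$, $d=36t^3$ and $\beta=t^2$. It provides an ordered edge $(a_1,b_1)$ which extends to at least
\[
\frac{(36t^3)^3}{24t^4}=1944\,t^5
\]
clean cycles $(a_1,b_1,a,b)$. Let $F$ be the bipartite graph whose sides are disjoint copies of $X:=N(b_1)\setminus\{a_1\}$ and $Y:=N(a_1)\setminus\{b_1\}$, in which $a\in X$ and $b\in Y$ are adjacent when $(a_1,b_1,a,b)$ is a clean cycle of $H'$. For distinct $a,a'\in X$ and distinct $b,b'\in Y$, we set
\[
\Bad_F(\{a,a'\}):=Y\cap\Bad(\{a_1,a,a'\}) \ ,\qquad
\Bad_F(\{b,b'\}):=X\cap\Bad(\{b_1,b,b'\}) \ ,
\]
and we let $\Bad_F$ be empty on the other pairs. By~\eqref{eq:bad}, these sets have at most $t$ elements.

The graph $F$ has at most $n=108t^3$ vertices and at least $1944t^5$ edges. Its parameter $d$ is thus at least $36t^2$, and $d^2\geq1296t^4=12tn$. By Lemma~\ref{lemma:cycles} with $\beta=t$, it contains a clean cycle. The definition of a clean cycle is symmetric in the $u_i$ and the $v_i$, so we may write this cycle as $(a_2,b_2,a_3,b_3)$, with $a_2,a_3\in X$ and $b_2,b_3\in Y$.

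Then $A:=\{a_1,a_2,a_3\}$ and $B:=\{b_1,b_2,b_3\}$ form a grid of $H'$. Since the cycle is clean in $F$, we have $a_3\notin\Bad(B)$ and $b_3\notin\Bad(A)$. Since $a_3b_3$ is an edge of $F$, we have $a_3\notin\Bad(\{b_1,b_3\})$ and $b_3\notin\Bad(\{a_1,a_3\})$. Finally, $\Bad(\{b_1\})$ and $\Bad(\{a_1\})$ are empty. So $a_3$ is reliable for $B$, and $b_3$ is reliable for $A$.
\end{proof}

We can now combine the two subsections.

\begin{theorem}\label{th:coloring}
Under Assumption~\ref{ass:graph}, the vertices of $G$ can be colored with two colors so that at most $79t^7$ edges are monochromatic.
\end{theorem}

\begin{proof}
We use the majority coloring on $G_0$, and color the other vertices arbitrarily. Let $H$ be the spanning subgraph of $G_0$ formed by the monochromatic edges, equipped with the sets $\Bad(T)$ defined in $G_0$.

Suppose that $H$ has at least $55t^7$ edges. By Lemma~\ref{lemma:bad} and Proposition~\ref{prop:dense}, it contains a reliable grid $(A,B)$. A grid is connected, so its six vertices have the same color. By Lemma~\ref{lemma:reliable}, both $A$ and $B$ consist of pairwise skew lines, and both $\lk(A)$ and $\lk(B)$ are equal to this color. This contradicts Proposition~\ref{prop:grid}.

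Hence $H$ has fewer than $55t^7$ edges. At most $24t^7$ edges of $G$ lie outside $G_0$, which gives the announced bound.
\end{proof}

\section{Bounds on the number of joints}\label{sec:joints}

In this section, $\Lcal$ is a set of $L\geq2$ lines, and $t:=\lceil L^{1/4}\rceil$. Thus $t\geq2$ and $L\leq t^4$.

\subsection{Lines in oriented matroids}

Lines can have quadratically many intersection points when they lie in a plane, or when they form two rulings as in Example~\ref{ex:hyperboloid}. The next result shows that planar families and two color classes account for all but $O(L^{7/4})$ of the intersection points.

\begin{proposition}\label{prop:structure}
The set $\Lcal$ can be partitioned into sets $\Lcal_+,\Lcal_-,\Pcal_1,\dots,\Pcal_k$, possibly empty, where $k\leq t^3$ and the lines of each $\Pcal_i$ lie in a plane, in such a way that all but at most $80t^7$ points $x$ satisfy one of the following conditions:
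\begin{enumerate}[(a)]
\item\label{item:planar} all the lines of $\Lcal$ through $x$ belong to the same set $\Pcal_i$;
\item\label{item:ruled} $x$ lies on at most one line of $\Lcal_+$, at most one line of $\Lcal_-$, and no other line of $\Lcal$.
\end{enumerate}
\end{proposition}

\begin{proof}
As long as some plane contains more than $t$ of the remaining lines, we remove all the remaining lines in this plane. Let $\Pi_1,\dots,\Pi_k$ be the successive planes, and let $\Pcal_i$ be the set of lines removed at step $i$. We have $k\leq L/t\leq t^3$.

We call a point exceptional if it is the intersection of some $\Pi_i$ with a line of $\Lcal$ not contained in $\Pi_i$. There are at most $kL\leq t^7$ exceptional points. Let $x$ be a non-exceptional point on a removed line, and let $i$ be the least index such that $x$ lies on a line of $\Pcal_i$. All the lines of $\Lcal$ through $x$ are contained in $\Pi_i$, and none of them was removed before step $i$. So $x$ satisfies~\eqref{item:planar}.

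Let $\Lcal'$ be the set of lines which were not removed. We define a graph $G$ on $\Lcal'$. At each point lying on exactly two lines of $\Lcal'$, we join these two lines by an edge. At each point lying on at least three lines of $\Lcal'$, we select three of them and join them pairwise. Every edge is created at exactly one point.

We check Assumption~\ref{ass:graph}, in which only the last two conditions need an argument. Let $ab$ be an edge, and let $c$ be a neighbor of $a$ which is coplanar with $b$. By Lemma~\ref{lemma:incidence}\eqref{item:coplanar}, either $c$ lies in the plane spanned by $a$ and $b$, or $c$ is the third line selected at the point $a\cap b$. There are at most $t-1$ lines of the first kind, including $b$, and at most one of the second kind. This proves Condition~\eqref{item:edge}. Similarly, a common neighbor of two distinct coplanar lines $b,b'$ either lies in their plane, or is the third line selected at their common point. There are at most $(t-2)+1$ such lines, which proves Condition~\eqref{item:pair}.

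Let $\Lcal_+$ and $\Lcal_-$ be the color classes given by Theorem~\ref{th:coloring}. Consider a point which lies on no removed line and does not satisfy~\eqref{item:ruled}. It lies either on exactly two lines, which have the same color, or on at least three lines. In both cases, a monochromatic edge was created at this point. So there are at most $79t^7$ such points, in addition to the exceptional ones.
\end{proof}

Our main result follows at once.

\begin{theorem}\label{th:joints}
In a simple oriented matroid of any rank, $L$ lines have at most $80\lceil L^{1/4}\rceil^7=O(L^{7/4})$ joints. If no plane contains more than $s$ of the lines, then at most $80\lceil L^{1/4}\rceil^7+sL/2$ points lie on three or more of them.
\end{theorem}

\begin{proof}
A joint satisfies neither~\eqref{item:planar} nor~\eqref{item:ruled} in Proposition~\ref{prop:structure}, which gives the first bound. A point on three lines does not satisfy~\eqref{item:ruled}. If it satisfies~\eqref{item:planar}, it is the intersection of two lines of the same set $\Pcal_i$, and there are at most $\sum_i\binom{|\Pcal_i|}{2}\leq sL/2$ such points.
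\end{proof}

\begin{remark}
For $\epsilon<1/4$ and $L$ large enough, the matroids with $\Omega(L^{2-\epsilon})$ joints constructed in~\cite{GS15} are therefore not orientable.
\end{remark}

\subsection{Pseudolines in arrangements of pseudoplanes}

By an \emph{arrangement of pseudoplanes} in $\R\mathrm{P}^3$, we mean the image of a centrally symmetric arrangement of distinct pseudospheres in $S^3$, in the sense of~\cite[Chapter~5]{BLS99}. We use only one fact about these arrangements, which is part of the Folkman--Lawrence theorem~\cite{FL78}. The pseudoplanes are the elements of a simple oriented matroid, in which the rank of a set of pseudoplanes is the codimension of their intersection, the empty set having codimension $4$.

A \emph{pseudoline} is the intersection of two distinct pseudoplanes. It may be contained in any number of other pseudoplanes. A \emph{joint} of a set of pseudolines is a point $x$ such that $\{x\}=H_1\cap H_2\cap H_3$, for three pseudoplanes whose three pairwise intersections belong to the set. For straight lines, we recover the usual notion by taking an arrangement which includes the plane spanned by each pair of intersecting lines.

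The points of $\R\mathrm{P}^3$ which occur as joints correspond to planes of the matroid, so Theorem~\ref{th:joints} does not apply directly. However, points and planes play symmetric roles in Lemma~\ref{lemma:incidence}\eqref{item:coplanar}, and we can still use Theorem~\ref{th:coloring}.

\begin{theorem}\label{th:pseudo}
In an arrangement of pseudoplanes in $\R\mathrm{P}^3$, any $L$ pseudolines have at most $80\lceil L^{1/4}\rceil^7$ joints.
\end{theorem}

\begin{proof}
We work in the oriented matroid of the arrangement, where the pseudolines correspond to a set $\Lcal$ of $L$ lines. Call a \emph{triangle} a set of three lines of $\Lcal$ which meet pairwise in three distinct points. A joint $H_1\cap H_2\cap H_3$ corresponds to the plane spanned by the elements $H_1,H_2,H_3$, and this plane contains a triangle. Distinct joints correspond to distinct planes. We select one triangle in each of these planes.

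As long as some point of the matroid lies on more than $t$ of the remaining lines, we remove these lines. At most $t^3$ points $p$ are used in this process. If a selected triangle loses a side, then its plane contains such a point $p$. The three sides have no common point, so this plane is spanned by $p$ and a line of $\Lcal$. Hence at most $t^3L\leq t^7$ selected triangles lose a side.

Let $G$ be the graph on the remaining lines in which two lines are adjacent when they are sides of an intact selected triangle. Two lines which meet span a unique plane, so every edge comes from exactly one triangle.

Let $ab$ be an edge, and let $c$ be a neighbor of $a$ which is coplanar with $b$. By Lemma~\ref{lemma:incidence}\eqref{item:coplanar}, either $c$ passes through the point $a\cap b$, or $c$ is the third side of the triangle selected in the plane of $a$ and $b$. This leaves at most $(t-1)+1$ possibilities. Similarly, a common neighbor of two distinct coplanar lines either passes through their common point, or is the third side of the triangle selected in their plane. This leaves at most $(t-2)+1$ possibilities. So $G$ satisfies Assumption~\ref{ass:graph}.

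In the coloring given by Theorem~\ref{th:coloring}, every intact triangle has a monochromatic edge. There are thus at most $79t^7$ intact triangles, and at most $80t^7$ joints.
\end{proof}

\section{Conclusion}

We have shown that the signs of determinants are enough to obtain a power saving in the joints problem, both for lines in oriented matroids and for pseudolines in arrangements of pseudoplanes. The orientation enters the proof only through Lemma~\ref{lemma:frames} and Proposition~\ref{prop:grid}.

The best lower bound that we know is still the bound $\Omega(L^{3/2})$ given by straight lines, and it remains open whether the theorem of Guth and Katz holds in every oriented matroid. Our argument does not use the cyclic order of the points on a line, nor that of the planes through a line. These orders are natural tools for lowering the exponent.

\end{document}
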